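\documentclass[a4paper,11pt,leqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\spaces}{\mathscr{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cZ}{\underline{\mathbb{Z}}}
\newcommand{\Kt}{\widetilde{K}_0}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Exit}{Exit}
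\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The finiteness obstruction in stratified homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for an $\infty$-category layered over a poset to be compact, and for it to be finite. They involve the strata, and the homotopy links taken relative to the morphisms which decompose. This turns Volpe's sufficient criterion for exit path $\infty$-categories into a characterization. We then extend Wall's finiteness theory to all $\infty$-categories: a compact $\infty$-category is finite if and only if a class in the reduced projective class group of its twisted arrow category vanishes, and every class occurs. In the layered case, the obstruction has one component for each stratum and one for each pair of strata. As an application, we prove that a $C^0$-stratified space has finite exit path $\infty$-category if and only if its strata and its pairwise homotopy links are finite. We end with a compact example showing that, in contrast with the conically smooth case, finiteness of the strata is not enough.
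\end{abstract}

\tableofcontents

\section{Introduction}

Wall's papers \cite{Wall1,Wall2} answer two questions about a connected homotopy type $B$. They say when $B$ is finitely dominated, that is, compact in the $\infty$-category $\spaces$ of spaces. They also attach to a finitely dominated $B$ a class $w(B)\in\Kt(\ZZ\pi_1B)$, which vanishes exactly when $B$ is finite. The purpose of this paper is to answer both questions for stratified homotopy types.

We use the model of \cite{BGH,Haine}. For a poset $P$, let $\Str_P$ be the $\infty$-category of \textit{$P$-layered $\infty$-categories}, i.e.\ of conservative functors $\C\to P$. The motivating example is Lurie's exit path $\infty$-category $\Exit_P(X)$ of a conically stratified space \cite[Appendix A]{HA}. A finite nonempty chain $\sigma\subseteq P$ is itself $P$-layered, and the space $\C[\sigma]$ of maps $\sigma\to\C$ over $P$ is a \textit{homotopy link} of $\C$. For $\sigma=\{p\}$ it is the \textit{stratum} $\C_p$. An $\infty$-category is \textit{finite} if it can be built from $\emptyset$, $[0]$ and $[1]$ by finitely many pushouts, and \textit{compact} if it is a retract of a finite one.

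Answering a question of Porta and Teyssier \cite{PT}, Volpe proved the following for finite $P$ \cite[Proposition 2.16, Theorem 3.5]{Volpe}. If the strata of $\C$ and the fibers of the maps $\C[p<q]\to\C_p$ are compact (respectively finite), then so is $\C$. For $\C=\Exit_P(X)$, these fibers are the strata of the local links of $X$. As he points out, the hypothesis on the fibers is not necessary. One might try asking instead that the strata and the links $\C[p<q]$ be finite, but this is neither necessary nor sufficient (Example \ref{ex:naive}). The reason is that part of $\C[p<q]$ is forced by composition, and only the remainder should be counted.

\begin{definition}\label{def:boundary}
For $p<q$, let $\Ch(p<q)$ be the poset of finite chains in $P$ which have least element $p$, greatest element $q$, and at least three elements. The \textit{space of decomposed morphisms} of $\C\in\Str_P$ is
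$$\partial\C[p<q]=\colim_{\sigma\in\Ch(p<q)\op}\C[\sigma].$$
Composition defines a map $\partial\C[p<q]\to\C[p<q]$.

A map of spaces $A\to B$ is \textit{relatively finite} if $B$ is obtained from $A$ by attaching finitely many cells. It is \textit{relatively compact} if it is a retract under $A$ of a relatively finite map.
\end{definition}

For an exit path $\infty$-category, $\partial\C[p<q]$ is a space of broken exit paths. Our first result has no hypothesis on $P$ or on $\C$.

\begin{theorem}\label{thm:A}
A $P$-layered $\infty$-category $\C$ is compact (respectively finite) if and only if the following two conditions hold.
\begin{enumerate}[(i)]
\item The space $\coprod_{p\in P}\C_p$ is compact (respectively finite).
\item For all $p<q$, the map $\partial\C[p<q]\to\C[p<q]$ is relatively compact (respectively relatively finite).
\end{enumerate}
\end{theorem}

We next measure the difference between the two notions. Here the layering turns out to be unnecessary. Write $\Tw\C$ for the twisted arrow $\infty$-category, and $h_2\C$ for the homotopy $(2,1)$-category. We call $h_2\C$ \textit{finitely presented} if some functor $K\to\C$ with $K$ finite induces an equivalence on $h_2$. For a small $\infty$-category $T$, let $\Kt(T)$ be the Grothendieck group of finitely generated projective modules over the linearization of its homotopy category, modulo the free ones.

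\begin{theorem}\label{thm:B}
Let $\C$ be any small $\infty$-category, and let $\cZ\colon\Tw\C\to D(\ZZ)$ be the constant functor.
\begin{enumerate}[(1)]
\item $\C$ is compact if and only if $h_2\C$ is finitely presented and $\cZ$ is compact in $\Fun(\Tw\C,D(\ZZ))$.
\item A compact $\C$ is finite if and only if the class $w(\C)=[\cZ]\in\Kt(\Tw\C)$ vanishes.
\item If $K$ is finite and $\xi\in\Kt(\Tw K)$, there are a compact $\C$ and a functor $\C\to K$ which induces an equivalence on $h_2$ and carries $w(\C)$ to $\xi$.
\end{enumerate}
\end{theorem}

For an $\infty$-groupoid, $w$ is Wall's obstruction. For a layered $\infty$-category, we show in Theorem \ref{thm:split} that
$$\Kt(\Tw\C)\cong\bigoplus_p\Kt(\C_p)\oplus\bigoplus_{p<q}\Kt(\C[p<q]).$$
Up to sign, the components of $w(\C)$ are the Wall obstructions of the strata and of the pairs $(\C[p<q],\partial\C[p<q])$.

We then turn to topological spaces. For locally compact conically stratified spaces with ANR strata, the hypothesis on local links in Volpe's compactness criterion always holds (Proposition \ref{prop:loccpt}). The question of finiteness is more delicate. Volpe shows that it can be tested on strata in the presence of a conically smooth structure \cite[Corollary 3.11]{Volpe}. For the $C^0$-stratified spaces of \cite{AFT}, we obtain the following answer, in which the spaces $\partial\C[p<q]$ no longer appear.

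\begin{theorem}\label{thm:C}
Let $P$ be finite and let $X\to P$ be a $C^0$-stratified space. The following are equivalent.
\begin{enumerate}[(1)]
\item $\Exit_P(X)$ is finite.
\item All strata $X_p$ and all homotopy links $\Exit_P(X)[p<q]$ are finite spaces.
\item All strata are finite spaces and, for every $p<q$ and every component $S$ of $X_p$,
$$\chi(S)\cdot i_*w(Z_q)=0\quad\text{in }\Kt(\Exit_P(X)[p<q]).$$
Here $\RR^k\times C(Z)$ is a chart centered at a point of $S$, and $i$ sends $z\in Z_q$ to the radial path from the center to $z$.
\end{enumerate}
\end{theorem}

The condition on the links cannot be omitted.

\begin{theorem}\label{thm:D}
There is a compact $C^0$-stratified space all of whose strata have the homotopy type of finite CW-complexes, and whose exit path $\infty$-category is not finite.
\end{theorem}

\subsection{Relation to earlier work}

The closest earlier work is \cite{Volpe}. That compactness and finiteness pass to strata was shown in \cite[Proposition A.3.17]{HPT}. The space $\partial\C[p<q]$ is a latching object in the sense of Reedy.

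The proof of Theorem \ref{thm:B} follows the plan of Wall's, and uses Mather's device of multiplying by a circle \cite{Mather}. Harpaz, Nuiten and Prasma \cite{HNP} identified the cotangent complex of $\C$ with a constant functor on $\Tw\C$, and showed that it detects equivalences together with $h_2$. Lemma \ref{lem:colim} is a form of their computation, and Lemma \ref{lem:hurewicz} is a quantitative form of their Hurewicz principle. Lurie has given a finiteness obstruction in the general setting of $\infty$-categories with finite colimits, with values in an abstractly defined Grothendieck group. See \cite{LurieWall} and \cite{Ramzi}; the latter also discusses Efimov's obstruction for stable $\infty$-categories. Theorem \ref{thm:B} places the obstruction for $\Cat$ in an ordinary projective class group, determines its possible values, and characterizes compactness.

Fiore, L\"uck and Sauer \cite{FLS} study the class of the constant module over a category itself, rather than over its twisted arrows. The splitting of $\Kt$ in Lemma \ref{lem:split} is essentially L\"uck's \cite{Luck}. Related invariants of stratified spaces appear in \cite{BF,Quinn2,Waas}. The construction in Theorem \ref{thm:D} starts from the example of Quinn \cite{Quinn1} used in \cite{Volpe}, in which a stratum is already not finite.

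\section{Characterization of compactness and finiteness}

This section contains the proof of Theorem \ref{thm:A}. Throughout the paper, fibers and colimits are homotopy invariant, $|K|$ is the classifying space of $K$, and $K(a,b)$ is a mapping space.

\subsection{Preliminaries}

By \cite[Lemma 2.3]{Volpe}, a $P$-layered $\infty$-category is finite if and only if it is built by finitely many pushouts in $\Str_P$ from $\emptyset$ and the chains with at most two elements. It is compact if and only if it is a retract in $\Str_P$ of a finite one. In particular, a compact $\C$ has only finitely many nonempty strata. The same holds if $\C$ satisfies condition (i) of Theorem \ref{thm:A}. Discarding the elements of $P$ with empty stratum does not change the remaining maps $\partial\C[p<q]\to\C[p<q]$. We therefore assume from now on that $P$ is finite.

Let $\Sd(P)$ be the poset of nonempty chains, and let $h_\sigma$ be the presheaf of spaces on $\Sd(P)$ represented by $\sigma$. The \textit{spine} of $h_\sigma$ is the subpresheaf consisting of the vertices and the consecutive pairs of $\sigma$. A presheaf is a \textit{d\'ecollage} if it is local with respect to the spine inclusions. By \cite[Theorem 1.1.7]{Haine}, the functor
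$$N\colon\Str_P\to\Fun(\Sd(P)\op,\spaces),\qquad N\C(\sigma)=\C[\sigma],$$
is fully faithful, with image the d\'ecollages. We write $\Seg$ for its left adjoint.

\begin{lemma}\label{lem:rel}
Relatively finite maps are stable under cobase change and under pushouts in $\Fun([1],\spaces)$. Relatively compact maps are stable under retracts in $\Fun([1],\spaces)$.
\end{lemma}

\begin{proof}
Stability under cobase change is clear. Let $A\to B$ be the pushout of a span of relatively finite maps $A_i\to B_i$. Then $B$ is the pushout under $A$ of the finite relative CW-complexes $A\sqcup_{A_i}B_i$. By cellular approximation, it is represented by a finite double mapping cylinder relative to $A$. Finally, if $A\to B$ is a retract of $A'\to B'$, then $B$ is a retract of $A\sqcup_{A'}B'$ under $A$.
\end{proof}

\subsection{Decomposed morphisms}

For a morphism $u\colon x\to y$ of any $\infty$-category $\C$, let $\Fact(u)=(\C_{x/})_{/u}$ be the $\infty$-category of factorizations $x\to c\to y$ of $u$. If $\C$ is layered and $u\in\C[p<q]$, let $J_u\subseteq\Fact(u)$ be the full subcategory on which $c$ lies strictly between $p$ and $q$.

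\begin{lemma}\label{lem:fiber}
The fiber of $\partial\C[p<q]\to\C[p<q]$ over $u$ is $|J_u|$, naturally in $u$.
\end{lemma}

\begin{proof}
For a layered $\D$ we have $|\D|\simeq\colim_\tau\D[\tau]$. Indeed, the functors $F\mapsto|\Seg F|$ and $F\mapsto\colim F$ preserve colimits and send representables to a point. Now $J_u$ is layered over $\{r\mid p<r<q\}$, and $J_u[\tau]$ is the fiber of $\C[\{p\}\cup\tau\cup\{q\}]\to\C[p<q]$ over $u$. The claim follows since colimits of spaces are universal.
\end{proof}

For any presheaf $F$ on $\Sd(P)$ and any pair $e=\{p<q\}$, set $\partial F(e)=\colim_{\sigma\in\Ch(e)\op}F(\sigma)$. The functor sending $F$ to the arrow $\partial F(e)\to F(e)$ preserves colimits. We say that $F\to G$ is \textit{cocartesian at $e$} if
$$\partial G(e)\sqcup_{\partial F(e)}F(e)\longrightarrow G(e)$$
is an equivalence. The following lemma is the key to Theorem \ref{thm:A}.

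\begin{lemma}\label{lem:unit}
For every presheaf $F$, the unit $F\to N\Seg F$ is an equivalence at each one-element chain, and is cocartesian at each pair.
\end{lemma}

\begin{proof}
The class $W$ of maps with these two properties is saturated: it contains the equivalences, and is closed under composition, cobase change and colimits in the arrow category.

We check that $W$ contains the inclusion of the spine $G\subseteq h_\sigma$. It is an equivalence at one-element chains, and $\partial G(e)=\emptyset$ for all $e$. If $e\not\subseteq\sigma$, all four spaces involved are empty. If $e$ is a consecutive pair of $\sigma$, then $\partial h_\sigma(e)=\emptyset$ and $G(e)=h_\sigma(e)=*$. If $e\subseteq\sigma$ is not consecutive, then $G(e)=\emptyset$ and $h_\sigma(e)=*$. In this case $\partial h_\sigma(e)$ is the classifying space of $\{\tau\in\Ch(e)\mid\tau\subseteq\sigma\}$, which has a greatest element, and so is contractible. Thus the inclusion is always cocartesian at $e$.

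By \cite[Proposition 5.5.5.7]{HTT}, the map $F\to*$ factors as $F\to F'\to*$, where the first map is in the saturated class generated by the spine inclusions, and the second is right orthogonal to them. Then $F'$ is a d\'ecollage and $F\to F'$ is inverted by $\Seg$. So $F\to F'$ is the unit, and it belongs to $W$.
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\textit{Necessity.} The finite versions of (i) and (ii) hold for $\emptyset$ and for chains with at most two elements. Suppose that they hold for $\C^0,\C^1,\C^2$, and let $\C=\C^1\sqcup_{\C^0}\C^2$. Then $\C=\Seg F$ for $F=N\C^1\sqcup_{N\C^0}N\C^2$. The spaces $F(p)$ are finite, and the maps $\partial F(e)\to F(e)$ are relatively finite by Lemma \ref{lem:rel}. By Lemma \ref{lem:unit}, $\C_p\simeq F(p)$, and $\partial\C[e]\to\C[e]$ is a cobase change of $\partial F(e)\to F(e)$. Hence every finite $\C$ satisfies the finite conditions. By passing to retracts, every compact $\C$ satisfies the compact ones.

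\textit{Sufficiency.} Write $\{p'<q'\}\prec\{p<q\}$ if the two pairs differ and $p\le p'<q'\le q$. The d\'ecollage condition gives the following fact.
\begin{itemize}
\item[$(*)$] If a map in $\Str_P$ is an equivalence on strata and on the $e'$-links for all $e'\prec e$, then it is an equivalence on the $\sigma$-links for all $\sigma\in\Ch(e)$, and hence on $\partial(-)[e]$.
\end{itemize}
List the pairs as $e_1,\dots,e_m$, in an order refining $\prec$. We construct compact (respectively finite) objects $K^0,\dots,K^m$ of $\Str_P$ over $\C$ such that:
\begin{enumerate}[(a)]
\item $K^i\to\C$ is an equivalence on strata and on the $e_j$-links for $j\le i$;
\item $\partial K^i[e_j]\to K^i[e_j]$ is an equivalence for $j>i$.
\end{enumerate}
Then $K^m\to\C$ is an equivalence of d\'ecollages, which proves the theorem.

Take $K^0=\coprod_p\C_p$. Suppose that $K=K^{i-1}$ is given. Put $e=e_i=\{p<q\}$, $A=K[e]$ and $B=\C[e]$. By (a), (b) and $(*)$, the map $A\to B$ is equivalent to $\partial\C[e]\to\C[e]$.

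Let $\partial h_e=h_p\sqcup h_q$. For any factorization $A\to B'\to K_p\times K_q$ of the endpoint map, let $F_{B'}$ be the pushout of $NK$ along
$$(A\times h_e)\sqcup_{A\times\partial h_e}(B'\times\partial h_e)\longrightarrow B'\times h_e.$$
Thus $F_{B'}$ has value $B'$ at $e$, and agrees with $NK$ at all other chains. It is functorial in $B'$. Since $K_p\times K_q\simeq\C_p\times\C_q$, we may take $B'=B$, and we get a map $F_B\to N\C$. Set $K^i=\Seg F_B$.

If $A\to B'$ is relatively finite, $\Seg F_{B'}$ is obtained from $K$ by finitely many pushouts along maps
$$\Seg\big((S^{n-1}\times h_e)\sqcup_{S^{n-1}\times\partial h_e}\partial h_e\big)\longrightarrow\Seg h_e$$
between finite objects. So it is compact (respectively finite). In the finite case, this applies to $B'=B$. In the compact case, $B$ is a retract under $A$ of such a $B'$. Mapping $B'$ to $K_p\times K_q$ through the retraction makes $K^i$ a retract of $\Seg F_{B'}$, so $K^i$ is compact.

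For $j>i$, the map $\partial F_B(e_j)\to F_B(e_j)$ is the same as for $NK$, so Lemma \ref{lem:unit} gives (b). The same lemma shows that $K^i\to\C$ is an equivalence on strata. For $j\le i$, the map $F_B\to N\C$ is an equivalence at $e_j$ and, by $(*)$, at all chains in $\Ch(e_j)$. It is therefore cocartesian at $e_j$. By Lemma \ref{lem:unit} and the pasting law for pushouts, so is $NK^i\to N\C$. Now (a) follows from $(*)$ by induction on $j$.
\end{proof}

If all $\C[\sigma]$ are compact (finite), then so are the spaces $\partial\C[p<q]$, and a map between compact (finite) spaces is relatively compact (finite). So Theorem \ref{thm:A} contains \cite[Proposition 2.11]{Volpe}, from which the criterion recalled in the introduction is deduced.

\begin{example}\label{ex:naive}
Let $P=\{0<1<2\}$. Take $\C_1=S^1$, and let $\C_0$, $\C_2$, $\C[0<1]$ and $\C[1<2]$ be points. Then $\partial\C[0<2]=\Omega S^1\simeq\ZZ$, and $\C[0<2]$ may be any space under the discrete set $\ZZ$. For $\C[0<2]=\ZZ$, we get a finite $\infty$-category with a noncompact link. For $\C[0<2]=*$, all strata and all pairwise links are finite. However $\C$ is not compact, because the relative group $H_1$ of the map $\ZZ\to*$ is not finitely generated.
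\end{example}

\section{The finiteness obstruction}

We now prove Theorem \ref{thm:B}, and then compute the obstruction of a layered $\infty$-category.

\subsection{Preliminaries}

For a small $\infty$-category $T$, put $D(T)=\Fun(T,D(\ZZ))$. We grade homologically, write $\map$ for mapping complexes, and write $g_!$ for left Kan extension. An object is \textit{$m$-connective} if its values have no homology below degree $m$. The objects $\ZZ_t=C_*(T(t,-))$ are compact generators, and $\map(\ZZ_t,M)=M(t)$. We call finite sums of these \textit{free}, and retracts of free objects \textit{projective}.

The homotopy category of projective objects is that of finitely generated projective $\ZZ[hT]$-modules. Its Grothendieck group maps isomorphically to $K_0(D(T)^\omega)$, because it is the heart of a bounded weight structure \cite[Theorems 4.3.2 and 5.3.1]{Bondarko}. Hence
$$\Kt(T)=K_0(D(T)^\omega)/\langle[\ZZ_t]\mid t\in T\rangle.$$
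Every element is the class of a projective object, and this class is zero if and only if the object is stably free. For a space $T$, this group is the sum of the groups $\Kt(\ZZ\pi_1)$ over the components.

We say that $M$ has \textit{dimension $\le d$} if every map from $M$ to a $(d+1)$-connective object is null.

\begin{lemma}\label{lem:alg}
Let $M\in D(T)$ be compact and $m$-connective.
\begin{enumerate}[(1)]
\item There is a map $Q[m]\to M$, with $Q$ free, whose cofiber is $(m+1)$-connective.
\item $M$ has dimension $\le d$ for some $d$. If it has dimension $\le m$, then $M[-m]$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
The filtered colimit of the quotients $H_mM/L$, over the finitely generated subfunctors $L$, is zero. By compactness, some $M\to(H_mM/L)[m]$ is null. So $H_mM$ is finitely generated, which gives (1). Objects of finite dimension form a thick subcategory containing the $\ZZ_t$, which gives the first claim of (2). If $M$ has dimension $\le m$, then its map to the cofiber in (1) is null, so $M$ is a retract of $Q[m]$.
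\end{proof}

\subsection{Chains and the Hurewicz map}

Our convention is that $\Tw\C\to\C\op\times\C$ is the left fibration classified by the mapping space functor. For $f\colon K\to\C$, set
$$\Phi_K=\Tw(f)_!(*)\colon\Tw\C\to\spaces,\qquad\Lambda(K)=C_*(\Phi_K)=\Tw(f)_!\cZ\in D(\Tw\C).$$
In particular $\Lambda(\C)=\cZ$. For a functor $K\to K'$ over $\C$, let $\Lambda(K',K)$ be the cofiber of $\Lambda(K)\to\Lambda(K')$.

\begin{lemma}\label{lem:colim}
The functor $\Lambda\colon(\Cat)_{/\C}\to D(\Tw\C)$ preserves colimits. If $K$ is finite, then $\Lambda(K)$ is compact and its class in $\Kt(\Tw\C)$ is zero.
\end{lemma}

\begin{proof}
We have $(\Tw\C)_{/u}\simeq\Tw\Fact(u)$, since the $n$-simplices of both are the maps $[0]\star[n]\op\star[n]\star[0]\to\C$ whose long edge is $u$. The functor $\Tw$ preserves pullbacks and classifying spaces. Therefore
$$\Phi_K(u)\simeq|\Tw K\times_{\Tw\C}(\Tw\C)_{/u}|\simeq|K\times_\C\Fact(u)|,$$
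naturally in $K$. The functor $\Fact(u)\to\C$ is a right fibration followed by a left fibration. Such fibrations are exponentiable \cite{AF}, so pullback along it preserves colimits. This proves the first claim.

For an object $c\colon[0]\to\C$, we have $\Lambda([0])=\ZZ_{\mathrm{id}_c}$. For a morphism $v\colon[1]\to\C$, a computation on the poset $\Tw[1]=\{00\to01\leftarrow11\}$ gives $\Lambda([1],\partial[1])\simeq\ZZ_v[1]$. The second claim follows.
\end{proof}

For a space $A$, let $E(A)=(A\times[1])\sqcup_{A\times\partial[1]}\partial[1]$. This is the $\infty$-category with two objects $0,1$, with $E(A)(0,1)=A$, and with only identities otherwise. Given $v\colon[1]\to\C$, Lemma \ref{lem:colim} gives $\Lambda(E(A),\partial[1])\simeq C_*(A)\otimes\ZZ_v[1]$. Consequently
\begin{equation}\label{eq:cell}
\Lambda([1],E(A))\simeq\widetilde C_*(A)\otimes\ZZ_v[2],
\end{equation}
naturally in $A$, where $\widetilde C_*$ denotes reduced chains.

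Let $f\colon K\to\C$ be a functor, let $a,b\in K$, and let $v\colon fa\to fb$. Denote by $F_v$ the fiber of $K(a,b)\to\C(fa,fb)$ over $v$. A map $A\to F_v$ determines a commutative square from $E(A)\to[1]$ to $K\to\C$, and hence a map $\Lambda([1],E(A))\to\Lambda(\C,K)$. Taking $A=F_v$ and using \eqref{eq:cell}, we get the \textit{Hurewicz map}
$$\eta_v\colon\widetilde C_*(F_v)[2]\longrightarrow\Lambda(\C,K)(v).$$

\begin{lemma}\label{lem:hurewicz}
Let $n\ge1$, and suppose that all the spaces $F_v$ are $(n-1)$-connected. Then each $\eta_v$ is an isomorphism on homology in degrees $\le n+2$.
\end{lemma}

\begin{proof}
The left Kan extension of $\Phi_K$ to $\C\op\times\C$ is that of the mapping space functor of $K$. Thus $\Phi_K(v)$ is the fiber over $v$ of the composition map
$$\int^{k\in K}\C(fa,fk)\times\C(fk,fb)\longrightarrow\C(fa,fb).$$
Consider the pushout product of $K(a,k)\to\C(fa,fk)$ and $K(k,b)\to\C(fk,fb)$. Its fibers are joins of two $(n-1)$-connected spaces, and so are $2n$-connected. Maps with $2n$-connected fibers are closed under colimits. Taking the coend over $k$ and applying the Yoneda lemma, we obtain a map
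$$\C(fa,fb)\sqcup_{K(a,b)}\C(fa,fb)\longrightarrow\int^{k}\C(fa,fk)\times\C(fk,fb)$$
over $\C(fa,fb)$, with $2n$-connected fibers. Over $v$, it gives a map $\theta\colon\Sigma F_v\to\Phi_K(v)$ from the unreduced suspension, which is a homology isomorphism in degrees $\le2n$.

The construction of $\theta$ is natural for commutative squares of functors. For the functor $E(F_v)\to[1]$, with $a=0$ and $b=1$, it is an equivalence, since for each $k$ one factor of the pushout product is an equivalence. So $\theta$ identifies with the map $\Phi_{E(F_v)\to[1]}(01)\to\Phi_K(v)$ induced by the square defining $\eta_v$. Applying $\widetilde C_*(-)[1]$ to the latter map gives $\eta_v$, because $\Lambda(\C,K)(v)=\widetilde C_*(\Phi_K(v))[1]$ and \eqref{eq:cell} is left Kan extended from $\Tw[1]$. Hence $\eta_v$ is a homology isomorphism in degrees $\le2n+1$, and $2n+1\ge n+2$.
\end{proof}

Call $f\colon K\to\C$ an \textit{approximation} if $K$ is finite and $h_2f$ is an equivalence. Recall that $h_2$ is left adjoint to the inclusion of the $\infty$-categories with $1$-truncated mapping spaces, and that it acts on mapping spaces by $1$-truncation.

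\begin{lemma}\label{lem:attach}
Let $f\colon K\to\C$ be an approximation, and put $M=\Lambda(\C,K)$.
\begin{enumerate}[(1)]
\item $M$ is $3$-connective. If $M$ is $(n+2)$-connective, with $n\ge1$, then each $F_v$ is $(n-1)$-connected and $\eta_v$ induces $\pi_nF_v\cong H_{n+2}M(v)$. If $M=0$, then $f$ is an equivalence.
\item If $M$ is $(n+2)$-connective, with $n\ge1$, and $\phi\colon Q[n+2]\to M$ is a map with $Q$ free, then there is an approximation $K'\to\C$ with $\Lambda(\C,K')\simeq\cofib\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f$ is essentially surjective, every object of $\Tw\C$ has the form $v\colon fa\to fb$. Each $F_v$ is connected. Its fundamental group is a quotient of $\pi_2\C(fa,fb)$, and so is abelian. Thus (1) follows by induction on $n$ from Lemma \ref{lem:hurewicz} and the classical Hurewicz theorem.

For (2), write $Q=\bigoplus_i\ZZ_{v_i}$, with $v_i\colon fa_i\to fb_i$. By (1), the components of $\phi$ are represented by maps $S^n\to F_{v_i}$. Use them to form
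$$K'=K\sqcup_{\coprod_iE(S^n)}\textstyle\coprod_i[1]\longrightarrow\C.$$
Then $K'$ is finite. By \eqref{eq:cell}, $\Lambda(K',K)\simeq Q[n+2]$, and its map to $M$ is $\phi$. This identifies $\Lambda(\C,K')$.

Each attaching map $S^n\to K(a_i,b_i)$ is null in $\tau_{\le1}K(a_i,b_i)\simeq\tau_{\le1}\C(fa_i,fb_i)$. So, for a functor $g\colon K\to\D$ to a $(2,1)$-category, the space of extensions to $K'$ is $\prod_i\Omega^{n+1}\D(ga_i,gb_i)$, which is contractible. Hence $h_2K\simeq h_2K'$, and $K'\to\C$ is an approximation.
\end{proof}

\subsection{\texorpdfstring{Wall's theorem for $\infty$-categories}{Wall's theorem for infinity-categories}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\textit{Necessity in (1) and (2).} If $\C$ is finite, then $w(\C)=0$ by Lemma \ref{lem:colim}. Let $\C$ be a retract of a finite $L$. Then $\cZ$ is a retract of $\Lambda(L)$, so it is compact. Moreover, $\C$ is the colimit of a diagram $\mathrm{Idem}\to\Cat$ with value $L$, where the simplicial set $\mathrm{Idem}$ has one nondegenerate simplex in each dimension \cite[\S4.4.5]{HTT}. The colimit $K$ over its $4$-skeleton is finite. For a $(2,1)$-category $\D$, the space of functors $L\to\D$ is $2$-truncated. The limit of these spaces over $\mathrm{Idem}\op$ therefore agrees with the limit over the $4$-skeleton. So $K\to\C$ is an approximation.

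\textit{Sufficiency.} Suppose that $\C$ has an approximation $K\to\C$ and that $\cZ$ is compact. Then $M=\Lambda(\C,K)$ is compact, $3$-connective, and of dimension $\le d$ for some $d\ge3$. Suppose that $M$ is $m$-connective, with $3\le m<d$. By Lemmas \ref{lem:alg}(1) and \ref{lem:attach}(2), we can change $K$ so as to replace $M$ by an $(m+1)$-connective cofiber of a map $Q[m]\to M$. This cofiber still has dimension $\le d$. After finitely many steps, Lemma \ref{lem:alg}(2) gives $M\simeq R[d]$ with $R$ projective. By Lemma \ref{lem:colim}, $[\cZ]=(-1)^d[R]$ in $\Kt(\Tw\C)$.

Assume first that this class vanishes. Then $R\oplus Q_0\simeq Q_1$, with $Q_0$ and $Q_1$ free. Applying Lemma \ref{lem:attach}(2) to the projection $Q_1[d]\to R[d]$ replaces $M$ by $Q_0[d+1]$. Applying it again to the identity of $Q_0[d+1]$ replaces $M$ by $0$. The resulting approximation is an equivalence, so $\C$ is finite. This proves (2).

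In general, consider $\C\times S^1$, which has the approximation $K\times S^1$. It is a pushout $\C\sqcup_{\C\sqcup\C}\C$, in which each copy of $\C$ maps to $\C\times S^1$ by a functor equivalent to the inclusion $j$ of a fiber. The object $\Tw(j)_!\cZ$ is compact. By Lemma \ref{lem:colim}, the constant functor on $\Tw(\C\times S^1)$ is compact, with class $2[\Tw(j)_!\cZ]-2[\Tw(j)_!\cZ]=0$. By the previous paragraph, $\C\times S^1$ is finite. Its retract $\C$ is therefore compact. This proves (1).

\textit{Realization.} Write $-\xi=[R]$, where $R$ is the image of a homotopy idempotent $\rho$ of a free object $Q=\bigoplus_i\ZZ_{v_i}$. Form
$$K'=K\sqcup_{\coprod_i[1]}\textstyle\coprod_iE(S^2),$$
using the morphisms $v_i$ and a base point of $S^2$. Since $h_2E(S^2)=[1]$, the evident retraction $K'\to K$ is an approximation of $K$. In $D(\Tw K)$ we have $\Lambda(K',K)\simeq Q[3]$ and $\Lambda(K,K')\simeq\Lambda(K',K)[1]$. Lemma \ref{lem:attach}(1) gives $\pi_2F_{v_i}\cong H_0Q(v_i)$. An endomorphism of $K'$ under and over $K$ amounts to a family of pointed maps $S^2\to F_{v_i}$, and their classes are the components of the induced endomorphism of $Q$. Choose such an endomorphism $\epsilon$ inducing $\rho$, and let $\C$ be the colimit of $K'\xrightarrow{\epsilon}K'\xrightarrow{\epsilon}\cdots$.

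The functors $K\to\C\xrightarrow{r}K$ induce equivalences on $h_2$. They therefore induce equivalences on the homotopy categories of twisted arrows, since the mapping spaces of $\Tw\C$ are fibers of maps between products of mapping spaces of $\C$. So $\Tw(r)_!$ is an equivalence on the homotopy categories of projective objects. Let $Q',\rho',R'$ be the lifts of $Q,\rho,R$. By Lemma \ref{lem:colim}, the object $\Lambda(\C,K)\in D(\Tw\C)$ is a sequential colimit of copies of $Q'[3]$. The transition maps lift $\rho$, and so are homotopic to $\rho'$. Thus $\Lambda(\C,K)\simeq R'[3]$. It follows from (1) that $\C$ is compact, and $w(\C)=-[R']$ maps to $\xi$.
\end{proof}

\subsection{The layered case}

Let $T$ be layered over a finite poset $I$, with strata $i_t\colon T_t\to T$. Define $\gr_t\colon D(T)\to D(T_t)$ by
$$(\gr_tM)(u)=\cofib\Big(\colim_{v\in T_{<t}\times_TT_{/u}}M(v)\longrightarrow M(u)\Big).$$

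\begin{lemma}\label{lem:split}
The functors $\gr_t$ preserve compact objects and induce an isomorphism $\Kt(T)\cong\bigoplus_t\Kt(T_t)$. If $t$ is the greatest element of $I$, then $\gr_t$ is left adjoint to the extension by zero functor $(i_t)_!$.
\end{lemma}

\begin{proof}
The functor $\gr_t$ preserves colimits. The composite $\gr_t(i_s)_!$ is the identity for $s=t$. It is zero otherwise: for $s<t$ the objects $(i_s)_!L$ are left Kan extended from $T_{<t}$, and for $s\not\le t$ they vanish on $T_{\le t}$. In particular, $\gr_t\ZZ_v$ is $\ZZ_v$ or $0$, so $\gr_t$ preserves compact objects and free objects.

It remains to see that the images of the $(i_t)_!$ generate $K_0$. Refine $I$ to a linear order. For a compact $M\neq0$, let $t$ be the first index with $i_t^*M\ne0$. Then $i_t^*M=\gr_tM$ is compact. The cofiber of $(i_t)_!i_t^*M\to M$ is compact, and vanishes on all strata up to and including $T_t$. We conclude by induction.

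Finally, let $t$ be greatest, and let $k\colon T_{<t}\to T$ be the inclusion. There is a cofiber sequence $k_!k^*M\to M\to(i_t)_!\gr_tM$. Since $k^*(i_t)_!=0$ and $(i_t)_!$ is fully faithful, we get $\map(M,(i_t)_!L)\simeq\map(\gr_tM,L)$.
\end{proof}

For $\C\in\Str_P$ and $p<q$, let $g\colon\partial\C[p<q]\to\C[p<q]$ be the composition map, and put
$$M_{pq}=\cofib(g_!\cZ\to\cZ)\in D(\C[p<q]).$$
On a component, this is the relative chain complex of the pair, viewed as a module over the chains on the loop space. When it is compact, its class $w_{pq}\in\Kt(\C[p<q])$ is the relative Wall obstruction of the pair.

\begin{theorem}\label{thm:split}
Let $\C\in\Str_P$ be compact. The objects $M_{pq}$ are compact, and there is an isomorphism
$$\Kt(\Tw\C)\cong\bigoplus_p\Kt(\C_p)\oplus\bigoplus_{p<q}\Kt(\C[p<q])$$
which sends $w(\C)$ to $\big((w(\C_p))_p,(-w_{pq})_{p<q}\big)$. In particular, $\C$ is finite if and only if its strata are finite and all $w_{pq}$ vanish.
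\end{theorem}

\begin{proof}
The $\infty$-category $T=\Tw\C$ is layered over the poset of intervals of $P$. Its strata are the spaces $\C_p$ and $\C[p<q]$, so Lemma \ref{lem:split} provides the isomorphism. The interval $(p,p)$ is minimal, so $\gr_{(p,p)}\cZ=\cZ$.

Let $t=(p,q)$ with $p<q$, and let $u\in\C[p<q]$. Under the equivalence $T_{/u}\simeq\Tw\Fact(u)$, the subcategory $T_{<t}\times_TT_{/u}$ is the union of the two sieves $\Tw(\Fact(u)_{<q})$ and $\Tw(\Fact(u)_{>p})$. Their intersection is $\Tw J_u$. Both are weakly contractible, as $\Fact(u)_{<q}$ has an initial object and $\Fact(u)_{>p}$ has a terminal one. The classifying space of the union is therefore $\Sigma|J_u|$, and
$$(\gr_t\cZ)(u)\simeq\widetilde C_*(|J_u|)[2],$$
naturally in $u$. By Lemma \ref{lem:fiber}, $M_{pq}(u)\simeq\widetilde C_*(|J_u|)[1]$. Hence $\gr_t\cZ\simeq M_{pq}[1]$, and we conclude by Theorem \ref{thm:B}.
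\end{proof}

\begin{remark}
If $K$ in Theorem \ref{thm:B}(3) is $P$-layered, then so is $\C$, since $\C\to K$ is conservative. Thus the classes $w(\C_p)$ and $w_{pq}$ can be prescribed independently of one another.
\end{remark}

\section{Applications to conically stratified spaces}

Theorems \ref{thm:A} and \ref{thm:split} apply to $\Exit_P(X)$ for every conically stratified space $X\to P$. In this section we relate them to conical charts. We use the same symbol for a topological space and its weak homotopy type.

\subsection{Decomposed paths in a chart}

Let $\C=\Exit_P(X)$, and let $V=U\times C(Z)$ be a conical chart centered at $x\in X_p$. We write its points as $(u,[z,t])$, with $t=0$ at the cone point. Put $\D=\Exit_{P_{>p}}(Z)$. By \cite[Proposition 3.4]{Volpe}, radial paths define a fiber sequence
\begin{equation}\label{eq:fiber}
Z_q\xrightarrow{\ i\ }\C[p<q]\longrightarrow X_p.
\end{equation}

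\begin{lemma}\label{lem:local}
There is an equivalence $i^*M_{pq}\simeq\gr_q\cZ$ in $D(Z_q)$, where $\cZ$ is the constant functor on $\D$.
\end{lemma}

\begin{proof}
By \cite[Proposition A.7.9]{HA}, the homotopy links of an open subset are pulled back from those of $X$ along evaluation at the initial vertex. So $\Exit_P(V)_{x/}\to\C_{x/}$ is an equivalence. By \cite[Lemma 3.2]{Volpe}, $\Exit_P(V)\simeq U\times\D^\triangleleft$. Hence $\C_{x/}\simeq\D^\triangleleft$ over $P$. For $z\in Z_q$, it follows that $J_{i(z)}\simeq\D_{<q}\times_\D\D_{/z}$, naturally in $z$. Now apply Lemma \ref{lem:fiber}.
\end{proof}

\subsection{Locally compact spaces}

The next result extends the compactness statements of \cite[Theorem 3.10, Corollary 3.11]{Volpe} beyond $C^0$-stratifications. Its proof is a tameness argument of the kind used in \cite{Quinn2}.

\begin{proposition}\label{prop:loccpt}
Let $P$ be finite. Let $X\to P$ be a locally compact Hausdorff conically stratified space whose strata are metrizable ANRs. Then the strata $Z_q$ of all local links are finitely dominated. Moreover, $\Exit_P(X)$ is compact if and only if the strata of $X$ are finitely dominated, and this is always the case when $X$ is compact.
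\end{proposition}

\begin{proof}
In a chart $U\times C(Z)$ of a locally compact Hausdorff space, $Z$ is compact. Indeed, for small $t>0$ the set $\{u\}\times Z\times\{t\}$ is closed in a compact neighbourhood of the center.

We first prove a claim. \textit{Let $Y\to P$ be locally compact, Hausdorff and conically stratified, and let $A\subseteq Y$ be compact. For each $q$, some self-map of $Y_q$ homotopic to the identity carries $A\cap Y_q$ into a compact subset of $Y_q$.}

Replace $Y$ by the closed subset $Y_{\le q}$, and argue by induction on the number of nonempty strata. If there is none other than $Y_q$, the identity works. Otherwise, let $p\ne q$ be minimal with $Y_p\neq\emptyset$, and put $Y'=Y\setminus Y_p$. Take a chart $U\times C(Z)$ along $Y_p$ and a compactly supported function $\phi\colon U\to[0,1]$. The formula
$$g_\phi(u,[z,t])=(u,[z,\max(t,\phi(u))]),$$
extended by the identity, defines a stratum-preserving self-map of $Y'$. The maps $g_{s\phi}$, for $s\in[0,1]$, join it to the identity. The set
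$$A'=\big(A\setminus\{t<\phi(u)\}\big)\cup\big\{(u,[z,\phi(u)])\ \big|\ u\in\operatorname{supp}\phi,\ (u,[z,t])\in A\text{ for some }t\le\phi(u)\big\}$$
is compact and contains $g_\phi(A\cap Y')$. Furthermore, $A'\cap Y_p\subseteq(A\cap Y_p)\setminus\{\phi>0\}$. Finitely many sets $\{\phi>0\}$ cover the compact set $A\cap Y_p$. The composite of the corresponding maps $g_\phi$ therefore carries $A\cap Y'$ into a compact subset of $Y'$. The inductive hypothesis for $Y'$ proves the claim.

An ANR has the homotopy type of a CW-complex. So it is finitely dominated as soon as its identity is homotopic to a map into a compact subset. If $X$ is compact, the claim with $A=Y=X$ shows that its strata are finitely dominated. For a chart of $X$, the space $Z_q$ is a retract of an open subset of $X_q$, and so is an ANR. Apply the claim to $Y=U\times Z\times\RR_{>0}$ and $A=\{u\}\times Z\times\{1\}$, and project to $Z_q$. This shows that $Z_q$ is finitely dominated.

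By \cite[Theorem 3.5]{Volpe}, $\Exit_P(X)$ is then compact if the strata of $X$ are. The converse is part of Theorem \ref{thm:A}.
\end{proof}

\section{\texorpdfstring{The case of $C^0$-stratifications}{The case of C0-stratifications}}

In a $C^0$-stratified space, the strata are topological manifolds, and each point of $X_p$ is the center of a chart $\RR^k\times C(Z)$ with $Z\to P_{>p}$ compact and $C^0$-stratified \cite[Lemma 2.2.2]{AFT}. We use Poincar\'e duality on $Z_q$ to compare the relative obstruction $w_{pq}$ with the absolute obstruction of the homotopy link.

\subsection{Duality}

We need a version of the product formula of \cite{Gersten}.

\begin{lemma}\label{lem:euler}
Let $H\to S$ be a map of spaces with $S$ finite and connected, and let $i\colon F\to H$ be a fiber. If $L\in D(H)$ and $i^*L$ is compact, then $L$ is compact and $[L]=\chi(S)\,[i_!i^*L]$.
\end{lemma}

\begin{proof}
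For a space $A$ over $S$, let $g_A\colon A\times_SH\to H$ be the projection. The functor $A\mapsto(g_A)_!g_A^*L\simeq(g_A)_!\cZ\otimes L$ preserves colimits. It sends $S$ to $L$, and every point of $S$ to an object equivalent to $i_!i^*L$. Now argue by induction on the cells of $S$.
\end{proof}

For a space $B$ and a compact $L\in D(B)$, define $L^\vee\in D(B\op)\simeq D(B)$ by $L^\vee(b)=\map(L,\ZZ_b)$. This is the usual duality of perfect modules. It is an exact anti-involution of $D(B)^\omega$ which fixes each $\ZZ_b$ and commutes with left Kan extension along maps of spaces. It is characterized by the natural equivalence $\map(L,-)\simeq\colim_B(L^\vee\otimes-)$.

For a topological manifold $Y$, let $\omega_Y\in D(Y)$ be the orientation system, placed on each component in degree equal to the dimension.

\begin{lemma}\label{lem:PD}
Let $Z$ be a compact $C^0$-stratified space, and let $\cZ$ be the constant functor on $\Exit(Z)$. For each $q$, the object $\gr_q\cZ$ is compact and $(\gr_q\cZ)^\vee\simeq\omega_{Z_q}^{-1}$.
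\end{lemma}

\begin{proof}
Replacing $Z$ by $Z_{\le q}$ does not change $\gr_q\cZ$, and makes $j\colon Z_q\to Z$ an open embedding. The exodromy equivalence \cite[Theorem 2]{PT} identifies $D(\Exit(Z))$ with the constructible $D(\ZZ)$-valued hypersheaves on $Z$, compatibly with pullback. Since $Z$ is finite-dimensional, all sheaves on it are hypersheaves. Under this equivalence, limits correspond to global sections, and extension by zero corresponds to $j_!$. For $L\in D(Z_q)$, we get natural equivalences
$$\map(\gr_q\cZ,L)\simeq\Gamma(Z;j_!L)\simeq\Gamma_c(Z_q;L)\simeq\colim_{Z_q}\big(\omega_{Z_q}^{-1}\otimes L\big).$$
The first comes from Lemma \ref{lem:split}, and the second from the compactness of $Z$. The third is Poincar\'e duality (see \cite{VolpeSix} for the $\infty$-categorical form). The last functor preserves colimits in $L$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
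Put $\C=\Exit_P(X)$. Each of the three conditions implies that the strata are finite, by Theorem \ref{thm:A} in the case of (1). So assume that they are. By Proposition \ref{prop:loccpt}, $\C$ and the spaces $Z_q$ are compact.

Fix $p<q$, one of the finitely many components $S$ of $X_p$, and a chart $\RR^k\times C(Z)$ centered in $S$. Let $H$ be the part of $\C[p<q]$ lying over $S$. By \eqref{eq:fiber}, it is a compact space, and $i\colon Z_q\to H$ is a fiber of $H\to S$. Lemmas \ref{lem:euler} and \ref{lem:local} give the following equalities in $\Kt(H)$:
\begin{equation}\label{eq:two}
w(H)=\chi(S)\,[i_!\cZ]=\chi(S)\,i_*w(Z_q),\qquad w_{pq}|_H=\chi(S)\,[i_!\gr_q\cZ].
\end{equation}
The first formula and Wall's theorem show that (2) and (3) are equivalent.

Let $\lambda\in D(H)$ be the pullback of $\omega_{X_q}^{-1}[k+1]$ along the endpoint map $H\to X_q$. Since $\RR^k\times Z_q\times\RR_{>0}$ is open in $X_q$, we have $i^*\lambda\simeq\omega_{Z_q}^{-1}$. By Lemma \ref{lem:PD} and the projection formula,
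$$(i_!\gr_q\cZ)^\vee\simeq i_!i^*\lambda\simeq\lambda\otimes i_!\cZ.$$
The anti-equivalence $L\mapsto(\lambda\otimes L)^\vee$ of $D(H)^\omega$ sends each $\ZZ_h$ to a shift of itself. It therefore induces an automorphism $\tau$ of $\Kt(H)$. Now \eqref{eq:two} gives
$$w_{pq}|_H=\tau(w(H)).$$
So $w_{pq}$ vanishes if and only if $\C[p<q]$ is finite. By Theorem \ref{thm:split}, (1) and (2) are equivalent.
\end{proof}

\subsection{An example with finite strata}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By \cite[Proposition 2.1.4]{Quinn1}, in the form given in the proof of \cite[Theorem 4.16]{Volpe}, there is a compact $C^0$-stratified space $Z\to P'$, with $P'$ finite, which has a stratum $Z_q$ that is not homotopy finite. All strata of $Z$ are finitely dominated by Proposition \ref{prop:loccpt}. Thus $w(Z_q)\neq0$.

Let $W$ be the compact $3$-manifold obtained from $\mathbb{RP}^2\times[0,1]$ by attaching a $1$-handle to $\mathbb{RP}^2\times\{1\}$. Then $W\simeq\mathbb{RP}^2\vee S^1$, so $\chi(W)=0$. The boundary of $W$ has two components, $N_0=\mathbb{RP}^2$ and $N_1$.

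Let $X$ be obtained from $Z\times W$ by collapsing $Z\times N_0$ to a point $a_0$, and $Z\times N_1$ to a point $a_1$. Stratify it over $P=P'\sqcup\{a_0,a_1\}$, where $a_0$ and $a_1$ are incomparable and lie below $P'$. A collar of $N_j$ gives a chart $C(Z\times N_j)$ at $a_j$. The complement of the two points is $Z\times\operatorname{int}W$. Hence $X$ is a compact $C^0$-stratified space.

The strata of $X$ are the two points and the spaces $Z_r\times\operatorname{int}W$, for $r\in P'$. The latter are finitely dominated. Their Wall obstructions vanish by Lemma \ref{lem:euler}, since $\chi(W)=0$. So all strata are finite.

By \eqref{eq:fiber}, $\Exit_P(X)[a_0<q]\simeq Z_q\times\mathbb{RP}^2$. Since $\chi(\mathbb{RP}^2)=1$, Lemma \ref{lem:euler} shows that the projection to $Z_q$ carries the Wall obstruction of this space to $w(Z_q)\ne0$. This homotopy link is therefore not finite. By Theorem \ref{thm:C}, neither is $\Exit_P(X)$.
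\end{proof}

\begin{remark}
For the same $X$, the proof of Theorem \ref{thm:B} shows that $\Exit_P(X\times S^1)\simeq\Exit_P(X)\times S^1$ is finite. The local links of $X\times S^1$ still have the nonfinite stratum $Z_q\times\mathbb{RP}^2$. So, even among compact $C^0$-stratified spaces, the hypothesis on local links in the finiteness statement of \cite[Theorem 3.5]{Volpe} is not necessary, and it cannot simply be deleted. Condition (3) of Theorem \ref{thm:C} is its exact replacement.
\end{remark}

\end{document}
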